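\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\veps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[Degenerate fractional equations]{Optimal Gradient Regularity for Degenerate Fractional Equations down to the Critical Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a fractional diffusion of order $\sigma$ multiplied by a power $|Du|^\gamma$ of the gradient. For all $\sigma\in(1,2)$ and $\gamma>0$, we prove that every viscosity solution of $|Du|^\gamma(-\Delta)^{\sigma/2}u=f$, with $f$ bounded, is of class $C^{1,\alpha}$ with the optimal exponent $\alpha=(\sigma-1)/(1+\gamma)$. The same holds for the associated evolution. At the critical order $\sigma=1$, where the evolution includes the continuum equation of dislocation dynamics, we prove in every dimension that the gradient is continuous for positive times. In general it is not H\"older continuous, and for $\sigma<1$ differentiability fails. The proofs combine the logarithmic Ishii--Lions argument of Ciomaga, Ghilli and Topp with a duality between the orders $\sigma$ and $2-\sigma$.
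\end{abstract}

\maketitle

\section{Introduction}

We study two nonlocal equations whose diffusion is switched off at the critical points of the solution. They are the stationary equation
\begin{equation}\label{eq:stat}
|Du|^\gamma\,\cL u=f\quad\text{in } B_1\subset\R^d,
\end{equation}
with $f$ bounded, and the Cauchy problem
\begin{equation}\label{eq:evol}
\left\{\begin{array}{ll}
u_t=|Du|^\gamma\,\cL u & \text{in }\R^d\times(0,\infty),\\
u(x,0)=u_0(x) & \text{in }\R^d,
\end{array}\right.
\end{equation}
with $u_0$ bounded and uniformly continuous. Here $d\ge1$, $\gamma>0$, and
\begin{equation}\label{eq:L}
\cL u(x)=\frac12\int_{\R^d}\delta^2u(x,z)K(z)\,dz,\qquad \delta^2u(x,z)=u(x+z)+u(x-z)-2u(x),
\end{equation}
where $K$ is comparable to $|z|^{-d-\sigma}$ and $\sigma\in(0,2)$. The model operator is $\cL=-(-\Delta)^{\sigma/2}$. We ask whether viscosity solutions have a continuous gradient.\smallskip

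For $\gamma=\sigma=1$, equation \eqref{eq:evol} is the simplest of the effective equations of dislocation dynamics \cite{IMR08,FIM09,BKM10}. The level sets of $u$ represent the dislocations, and $|Du|$ is their density. When $d=1$ and $u$ is monotone, $u_x$ solves a porous medium equation with fractional pressure. H\"older continuity for that equation is due to Caffarelli, Soria and V\'azquez \cite{CSV13} and, at the critical order, to Caffarelli and V\'azquez \cite{CV16}; see also \cite{ITV20}. These works rely on a divergence structure and on the sign of the density. Neither is available for \eqref{eq:evol} in general, and we know of no result on the continuity of $Du$ in several dimensions.\smallskip

For second order operators, $C^{1,\alpha}$ regularity for \eqref{eq:stat} was proved by Imbert and Silvestre \cite{IS13}, and the optimal exponent was found in \cite{ART15}. Their proof rests on the fact that $|Du|^\gamma F(D^2u)=0$ implies $F(D^2u)=0$. This implication is false for nonlocal operators. Dos Prazeres and Topp \cite{dPT21} proved H\"older and Lipschitz estimates for \eqref{eq:stat}. They reached $C^{1,\alpha}$ only for $\sigma$ close to $2$, by perturbation of the local theory; see also \cite{AdPS24}. For $\sigma\in(1,2)$, Ara\'ujo, dos Prazeres and Topp \cite{AdPT23} constructed particular solutions with H\"older continuous gradient, and showed that solutions need not be unique. To our knowledge, the regularity of an arbitrary solution has remained open away from $\sigma=2$, even for the fractional Laplacian.\smallskip

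We answer both questions. Throughout the paper we set
\[
\alpha=\frac{\sigma-1}{1+\gamma}.
\]
\begin{itemize}
\item For the fractional Laplacian of any order $\sigma\in(1,2)$, every viscosity solution of \eqref{eq:stat} or \eqref{eq:evol} is $C^{1,\alpha}$ in space (Theorems \ref{thm:stat} and \ref{thm:sub}).
\item For $\sigma=1$ and any kernel comparable to $|z|^{-d-1}$, the solution of \eqref{eq:evol} has a continuous spatial gradient for $t>0$, with a uniform modulus (Theorem \ref{thm:crit}).
\item These results are sharp. Every nonconstant periodic solution of \eqref{eq:evol} fails at some times to be $C^{1,\beta}$ for all $\beta>\alpha$ if $\sigma\ge1$, and to be differentiable if $\sigma<1$ (Theorem \ref{thm:sharp}).
\end{itemize}

Three difficulties have to be overcome: (i) the equation gives no information at one value of the gradient; (ii) the homogeneous equation does not reduce to $\cL u=0$; (iii) for $\sigma=1$, the factor $|Du|^\gamma$ acts as a drift of the same order as the diffusion.\smallskip

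For (i) and (iii) we use an idea of Ciomaga, Ghilli and Topp \cite{CGT22}, devised for the homogenization of critical Bellman equations. Within the Ishii--Lions method \cite{IL90,BCCI12}, they penalize with $r+r/\log r$ and collect the diffusion on a cone whose aperture is logarithmically small. Two features of this choice matter here. The slope of the penalization stays between $1/2$ and $1$, so the test gradients can be kept away from the degenerate value. Moreover, at order one the gain is a negative power of $|\log r|$, which beats every positive power of $r$. We deduce that a solution close to an affine function has a gradient close to the slope of that function.\smallskip

For (ii) we prove a substitute for the implication of \cite{IS13}: if $|Du|^\gamma\cL u=0$, then $\cL u$ is locally \emph{bounded}. Formally, $\cL u$ vanishes where $Du\neq0$, whereas $(-\Delta)^{1-\sigma/2}\cL u=\Delta u$ vanishes where $Du=0$. Hence $|\cL u|$ is subharmonic for an operator of order $2-\sigma$. The same pair of orders appears in the conjugate equation of \cite{CS07}. This step is specific to the fractional Laplacian, and we do not settle \eqref{eq:stat} for other operators.\smallskip

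Some further tools are borrowed. The blow-up argument follows Serra \cite{Se15}, the bound on $u_t$ is the homogeneity argument of B\'enilan and Crandall \cite{BC81}, and the barrier of Section \ref{sec:evol} is modelled on Silvestre's \cite{S11}. The alternative between a decrease of the slope and closeness to an affine function is classical for the $p$-Laplacian; see \cite{IJS19} for the nondivergence form. For the fractional $p$-Laplacian, a variational operator of a different type, the penalization of \cite{CGT22} was localized in \cite{BT25} and combined with this alternative in \cite{GJS25}; see also \cite{GJS26}.\smallskip

Section \ref{sec:prelim} contains the definitions and assumptions, and Section \ref{sec:Lip} the Lipschitz estimates. Section \ref{sec:stat} treats the stationary problem and Section \ref{sec:evol} the evolution problem. The comparison principle and its consequences are proved in the Appendix.

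\section{Preliminaries and assumptions}\label{sec:prelim}

\subsection{Notations}
We write $B_\rho(x)$ for open balls, $B_\rho=B_\rho(0)$ and $Q_\rho=B_\rho\times(-\rho,\rho)$. The Lipschitz seminorm of $u$ on a ball $B$ is $[u]_B$, and $[u]_{B\times I}=\sup_{t\in I}[u(\cdot,t)]_B$. We set
\[
\|u\|_\sigma=\int_{\R^d}\frac{|u(x)|}{(1+|x|)^{d+\sigma}}\,dx,\qquad \|u\|_*=\|u\|_{L^\infty(B_1)}+\|u\|_\sigma,
\]
and denote by $L^1_\sigma$ the space where $\|\cdot\|_\sigma$ is finite. It contains the affine functions if $\sigma>1$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $d,\sigma,\gamma$ and the constant $C_K$ below.

\subsection{Assumptions}
We always assume
\begin{itemize}
\item[$(K1)$] $K$ is even and measurable, and $C_K^{-1}\le|z|^{d+\sigma}K(z)\le C_K$.
\end{itemize}
In Section \ref{sec:stat} and in Theorem \ref{thm:sub} we require
\begin{itemize}
\item[$(K2)$] $\sigma\in(1,2)$ and $\cL=-(-\Delta)^{\sigma/2}$.
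\end{itemize}

\subsection{Viscosity solutions}
Given $\phi\in C^2$, let $\cL_\rho[\phi,u](x)$ be the integral \eqref{eq:L} with $\delta^2u$ replaced by $\delta^2\phi$ for $|z|<\rho$. If $u-\phi$ has a local maximum at $x$, then $\delta^2u\le\delta^2\phi$ for small $z$. Thus $\cL u(x)$ is well defined in $[-\infty,\infty)$, and $\cL_\rho[\phi,u](x)$ decreases to it as $\rho\downarrow0$. The symmetric statement holds at a minimum.

\begin{definition}
Let $\Omega$ be open and $M\ge0$. A function $u\in C(\Omega)\cap L^1_\sigma$ belongs to $\cS_M(\Omega)$ if, for all $x\in\Omega$ and $\phi\in C^2$ with $D\phi(x)\ne0$,
\begin{align*}
|D\phi(x)|^\gamma\cL u(x)&\ge-M&&\text{when $u-\phi$ has a local maximum at $x$},\\
|D\phi(x)|^\gamma\cL u(x)&\le M&&\text{when $u-\phi$ has a local minimum at $x$}.
\end{align*}
\end{definition}

Every viscosity solution of \eqref{eq:stat} with $|f|\le M$ lies in $\cS_M(B_1)$, whichever convention is adopted at vanishing gradients.

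\begin{definition}
A bounded upper semicontinuous function $u$ is a subsolution of $u_t=|Du|^\gamma\cL u$ if
\[
\phi_t\le|D\phi|^\gamma\cL_\rho[\phi,u]\quad\text{at }(x,t)
\]
whenever $\phi\in C^2$ and $u-\phi$ attains its maximum over $(x,t)+Q_\rho$ at $(x,t)$. Supersolutions are defined symmetrically, and a solution is a function which is both.
\end{definition}

The following facts are established in the Appendix. We write $H=\operatorname{osc}u_0$.
\begin{itemize}
\item[$(P1)$] Problem \eqref{eq:evol} has a unique bounded continuous solution $u$. It satisfies $\inf u_0\le u\le\sup u_0$, and $u(\cdot,t)$ keeps the modulus of continuity of $u_0$.
\item[$(P2)$] With $M(t)=2H/(\gamma t)$, one has $|u_t|\le M(t)$ and $u(\cdot,t)\in\cS_{M(t)}(\R^d)$ for $t>0$.
\item[$(P3)$] Let $u$ be a solution which is $\Lambda$-Lipschitz in time near $\bar t$. Suppose that $u(x,t)-u(y,t)-\Theta(x,y,t)$ has a local maximum relative to $\{t\le\bar t\}$ at $(\bar x,\bar y,\bar t)$, with $\Theta$ of class $C^2$ nearby. If $p_1=D_x\Theta$ and $p_2=-D_y\Theta$ are nonzero there, then $\cL u(\bar x,\bar t)$ and $\cL u(\bar y,\bar t)$ are finite, and
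\[
\cL u(\bar x,\bar t)-\cL u(\bar y,\bar t)\ge\frac{\Theta_t}{|p_2|^\gamma}-\Lambda\big||p_1|^{-\gamma}-|p_2|^{-\gamma}\big|.
\]
\end{itemize}

\subsection{Scaling}
Dilations preserve $(K1)$ and $(K2)$. For $A,R>0$,
\begin{equation}\label{eq:scal}
u\in\cS_M(B_R(x_0))\quad\Longrightarrow\quad A^{-1}u(x_0+R\,\cdot)\in\cS_{M'}(B_1),\qquad M'=M\Big(\frac{R^{1+\alpha}}{A}\Big)^{1+\gamma}.
\end{equation}
If $u$ solves the evolution equation, so does $A^{-1}u(Rx,R^{\sigma+\gamma}A^{-\gamma}t)$, with the dilated kernel. For $\sigma=1$ this includes $R^{-1}u(Rx,Rt)$, which has the same Lipschitz constants as $u$.

\subsection{Examples}
\begin{example}\label{ex:sharp}
Assume $(K2)$ and let $u=|x|^{1+\alpha}$. Since $1+\alpha<\sigma$, we have $u\in L^1_\sigma$. By homogeneity and convexity, $|Du|^\gamma\cL u$ is a positive constant outside the origin. Thus $u$ is a viscosity solution of \eqref{eq:stat} with constant $f$, and the exponent $\alpha$ cannot be improved.
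\end{example}

\begin{example}\label{ex:plateau}
If $u\ge0$ is smooth, bounded and vanishes in $B_1$ but not identically, then $u\in\cS_0(B_1)$, although $\cL u>0$ in $B_1$.
\end{example}

\section{Lipschitz estimates}\label{sec:Lip}

Following \cite{CGT22}, let $r_0=e^{-3}$ and
\[
\varphi(0)=0,\qquad\varphi(r)=r+\frac r{\log r}\ \text{ on }(0,r_0],\qquad\varphi=\varphi(r_0)\ \text{ on }[r_0,\infty).
\]
On $(0,r_0)$ one has
\begin{equation}\label{eq:phi}
\frac r2\le\varphi(r)\le r,\qquad\frac12\le\varphi'(r)\le1,\qquad\varphi''(r)\le-\frac1{r\log^2r}.
\end{equation}
The three estimates of this section rest on the following form of the cone estimate of \cite{CGT22}.

\begin{lemma}[Gain on the cone]\label{lem:cone}
Let $A>0$, $0<r:=|\bar x-\bar y|\le r_0/2$ and $r\le\varrho\le1$. Suppose that
\[
w(x)-w(y)-A\varphi(|x-y|)-\psi(x)
\]
attains its maximum over $B_\varrho(\bar x)\times B_\varrho(\bar y)$ at $(\bar x,\bar y)$, and that $|D^2\psi|\le N$ in $B_\varrho(\bar x)$. Then
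\[
\frac12\int_{B_\varrho}\big(\delta^2w(\bar x,z)-\delta^2w(\bar y,z)\big)K(z)\,dz\le-cA\frac{r^{1-\sigma}}{|\log r|^{d+1}}+CN\varrho^{2-\sigma}.
\]
\end{lemma}

\begin{proof}
Put $h=\bar x-\bar y$ and $\phi(z)=\varphi(|z|)$. Moving both points by $\pm z$ gives
\begin{equation}\label{eq:par}
\delta^2w(\bar x,z)-\delta^2w(\bar y,z)\le N|z|^2\qquad(z\in B_\varrho).
\end{equation}
Moving them one at a time gives
\begin{equation}\label{eq:sep}
\delta^2w(\bar x,z)-\delta^2w(\bar y,z)\le2A\,\delta^2\phi(h,z)+N|z|^2\qquad(z\in B_\varrho).
\end{equation}
Let $z^\perp$ be the component of $z$ orthogonal to $h$, and set
\[
\nu=\frac1{8|\log r|},\qquad\mathcal C=\{z:\ |z|<r/2,\ |z^\perp|\le\nu|z|\}.
\]
Take $z\in\mathcal C$ and $b=h+\tau z$ with $|\tau|\le1$. Then $r/2\le|b|\le3r/2$ and $|b|\log^2|b|\le3r\log^2r$. The component of $z$ orthogonal to $b$ has length $|z\wedge h|/|b|\le2\nu|z|$. By \eqref{eq:phi},
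\[
D^2\phi(b)z\cdot z\le\varphi''(|b|)(1-4\nu^2)|z|^2+\frac{4\nu^2|z|^2}{|b|}\le\Big(-\frac14+\frac18\Big)\frac{|z|^2}{r\log^2r}.
\]
Hence $\delta^2\phi(h,z)\le-|z|^2/(8r\log^2r)$ on $\mathcal C$. We use \eqref{eq:sep} on $\mathcal C$ and \eqref{eq:par} on $B_\varrho\setminus\mathcal C$. Since $\int_{\mathcal C}|z|^2K\ge c\nu^{d-1}r^{2-\sigma}$, the lemma follows.
\end{proof}

The first estimate is a version of the Lipschitz bound of \cite{dPT21}. As in \cite{IS13}, we need it to be uniform under the subtraction of affine functions.

\begin{theorem}\label{thm:Lip}
Let $\sigma\in(1,2)$ and $u\in\cS_M(B_1)$. For every affine function $\ell$,
\[
[u-\ell]_{B_{1/2}}\le C\big(\|u-\ell\|_*+M^{\frac1{1+\gamma}}\big).
\]
\end{theorem}

\begin{proof}
Let $w=u-\ell$ and $p=D\ell$. By \eqref{eq:scal} we may assume $\|w\|_*\le1$ and $M\le1$.\smallskip

\noindent\emph{Step 1. Doubling of variables.} Fix a smooth $\psi\ge0$ with $\psi=0$ in $B_{1/2}$ and $\psi=3$ outside $B_{5/8}$. For a large $A_0$, set $A=A_0$ if $|p|\ge2A_0$, and $A=8A_0$ otherwise. It suffices to show that
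\[
w(x)-w(y)-A\varphi(|x-y|)-\psi(x)\le0\quad\text{in }B_1\times B_1.
\]
If not, this function has a positive maximum at some $(\bar x,\bar y)$, with $\bar x\in B_{5/8}$ and $0<r=|\bar x-\bar y|\le4/A_0$.\smallskip

\noindent\emph{Step 2. The test gradients.} The function $u$ is touched from below at $\bar y$ with gradient $p+q$, where $A/2\le|q|\le A$. It is touched from above at $\bar x$ with gradient $p+q+D\psi(\bar x)$. By the choice of $A$, both vectors have length at least $A_0-\|D\psi\|_\infty\ge1$. Since $\delta^2\ell=0$, we get $\cL w(\bar x)-\cL w(\bar y)\ge-2$.\smallskip

\noindent\emph{Step 3. Conclusion.} We apply Lemma \ref{lem:cone} with $\varrho=1/8$. The region $|z|\ge1/8$ contributes at most $C\|w\|_*$. Thus $Ar^{1-\sigma}|\log r|^{-d-1}\le C$. As $\sigma>1$, the left-hand side is at least $cA_0$, which is a contradiction for $A_0$ large.
\end{proof}

The evolution produces a Lipschitz bound at every order.

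\begin{theorem}\label{thm:Lip-ev}
Let $\sigma\in(0,2)$. The solution of \eqref{eq:evol} satisfies
\[
\|Du(\cdot,t)\|_\infty\le C\,(H^\sigma/t)^{\frac1{\sigma+\gamma}}\qquad\text{for all }t>0.
\]
\end{theorem}

\begin{proof}
By scaling we may assume $0\le u\le1$, and it is enough to consider $t=1$. Let $A(t)=A_0t^{-1/\gamma}$ and $\psi_0(x)=(1+|x|^2)^{\sigma/4}$. Note that $D\psi_0$, $D^2\psi_0$ and $\int|\delta^2\psi_0|K$ are bounded. For $\zeta\ge0$ and $t\in(0,1]$, set
\[
\Phi_\zeta(x,y,t)=u(x,t)-u(y,t)-A(t)\varphi(|x-y|)-\zeta\psi_0(x).
\]
We claim that $\Phi_0\le0$ if $A_0$ is large. Otherwise $\sup\Phi_\zeta>c_0>0$ for all small $\zeta>0$. On $\{\Phi_\zeta\ge c_0\}$, property $(P1)$ gives $|x-y|\ge r_*>0$, with $r_*$ independent of $\zeta$. There we also have $A(t)|x-y|\le2$. Hence the supremum is attained at some $(\bar x,\bar y,\bar t)$, with $r=|\bar x-\bar y|\in[r_*,2/A_0]$ and $\bar t$ bounded away from zero as $\zeta\to0$.

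Write $A=A(\bar t)$. In $(P3)$, which applies by $(P2)$, we have $|p_2|\ge A/2$ and $|p_1-p_2|\le C\zeta$. Moreover $\Theta_t=A'(\bar t)\varphi(r)\ge-A^{1+\gamma}r/(\gamma A_0^\gamma)$. We use Lemma \ref{lem:cone} with $\varrho=1$, and bound the integrand by $\zeta\delta^2\psi_0$ for $|z|\ge1$. This gives
\[
-CA_0^{-\gamma}Ar-o_\zeta(1)\le\cL u(\bar x,\bar t)-\cL u(\bar y,\bar t)\le-cA\frac{r^{1-\sigma}}{|\log r|^{d+1}}+C\zeta.
\]
Letting $\zeta\to0$, we find $A_0^\gamma\le C\sup_{0<r<1}r^\sigma|\log r|^{d+1}$, which is false for large $A_0$.
\end{proof}

At the critical order, the next statement takes the place of Theorem \ref{thm:Lip}. Its proof uses that the gain in Lemma \ref{lem:cone} is only logarithmically small.

\begin{theorem}\label{thm:flat}
Let $\sigma=1$, $\Lambda\ge1$ and $\eta\in(0,1)$. There is $\veps=\veps(d,\gamma,C_K,\Lambda,\eta)>0$ with the following property. Let $u$ be a solution in $\R^d\times(-2,\infty)$ which is $\Lambda$-Lipschitz in $x$ and in $t$. Let $T\ge0$ and $4\eta\le|p|\le\Lambda$, and suppose that
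\[
|u(x,t)-p\cdot x-c(t)|\le\veps\quad\text{in }\overline B_2\times[-1,T]
\]
for some function $c(t)$. Then $[u-p\cdot x]_{B_{1/2}\times[-1/2,T]}\le\eta$.
\end{theorem}

\begin{proof}
Here $C$ may depend on $\Lambda$ and $\eta$. Let $w=u-p\cdot x$ and
\[
\psi(x,t)=\big(|x|^2-\tfrac14\big)_+^3+\big(-t-\tfrac12\big)_+^3,
\]
so that $|D\psi|+|\psi_t|\le C\psi^{2/3}$ for $|x|\le2$. If the conclusion fails, then
\[
w(x,t)-w(y,t)-\eta\varphi(|x-y|)-\psi(x,t)
\]
has a positive maximum over $\overline B_2\times\overline B_2\times[-1,T]$, at some $(\bar x,\bar y,\bar t)$. With $r=|\bar x-\bar y|>0$,
\[
\eta\varphi(r)+\psi(\bar x,\bar t)\le\min(2\veps,2\Lambda r).
\]
For small $\veps$ this implies $r\le4\veps/\eta$, $|\bar x|<1$ and $\bar t>-1$, as well as $|D\psi|+|\psi_t|\le Cr^{2/3}$ at $(\bar x,\bar t)$. In $(P3)$ we have $|p_2-p|\le\eta$ and $p_1-p_2=D\psi$. Thus $|p_1|,|p_2|\ge2\eta$, and
\[
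\cL u(\bar x,\bar t)-\cL u(\bar y,\bar t)\ge-Cr^{2/3}.
\]
For the upper bound we apply Lemma \ref{lem:cone} with $\varrho=r^{1/2}$, noting that $\delta^2w=\delta^2u$. For $|z|\ge\varrho$ we use $|\delta^2u(\bar x,z)-\delta^2u(\bar y,z)|\le4\Lambda r$, which contributes $Cr/\varrho$. Altogether,
\[
\eta\,|\log r|^{-d-1}\le Cr^{1/2}.
\]
This cannot hold with $0<r\le4\veps/\eta$ once $\veps$ is small.
\end{proof}

\section{The stationary problem}\label{sec:stat}

We assume $(K2)$ in this section. For $s\in(0,1)$, let
\[
\cE_s(v,w)=\frac{c_{d,s}}2\iint\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{d+2s}}\,dx\,dy
\]
be the bilinear form of $(-\Delta)^s$. We use two classical facts.
\begin{itemize}
\item[$(F1)$] Let $u\in L^1_\sigma$ solve $\cL u=0$ in $B_1$, either in distributions or as a viscosity solution continuous in $B_1$. Then $u$ is smooth in $B_1$, solves the equation in both senses, and $\|u\|_{C^k(B_{1/2})}\le C_k\|u\|_\sigma$ for all $k$. See \cite{FR24}.
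\item[$(F2)$] Let $0\le\theta\in H^s(\R^d)$ satisfy $\cE_s(\theta,\xi)\le0$ for all $0\le\xi\in C_c^\infty(B_2)$. Then $\|\theta\|_{L^\infty(B_1)}\le C(d,s)\|\theta\|_{L^2(\R^d)}$. This is the local bound for subsolutions \cite[Theorem 1.1]{DKP16}, with the tail estimated by the Cauchy--Schwarz inequality.
\end{itemize}

\subsection{The homogeneous equation}
By Example \ref{ex:plateau}, functions in $\cS_0$ need not satisfy $\cL u=0$. The following weaker conclusion will be enough.

\begin{prop}\label{prop:cut}
Let $u\in\cS_0(B_8)$ be bounded in $B_8$. Then the distribution $\cL u$ is a bounded function in $B_1$, and
\[
\|\cL u\|_{L^\infty(B_1)}\le C\big(\|u\|_{L^\infty(B_8)}+\|u\|_\sigma\big).
\]
\end{prop}

We normalize the quantity in parentheses to be $1$. By Theorem \ref{thm:Lip} and a covering, $u$ is locally Lipschitz in $B_8$ and $[u]_{B_7}\le C$. Define
\[
\mathcal D=\{x\in B_8:\ u\text{ is smooth near }x\text{ and }Du(x)\ne0\},\qquad\mathcal Z=B_8\setminus\mathcal D.
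\]
The set $\mathcal D$ is open and $\cL u=0$ in $\mathcal D$. We first prove two lemmas.

\begin{lemma}[Continuity of the gradient]\label{lem:C1}
We have $u\in C^1(B_8)$ and $Du=0$ on $\mathcal Z$.
\end{lemma}

\begin{proof}
We start with two observations on the functions $u_{x,\rho}=(u(x+\rho\,\cdot)-u(x))/\rho$.

First, let $x_k\to x_0\in B_8$ and $\rho_k\to0$. For some $a>0$, the functions $u_{x_k,\rho_k}$ are uniformly Lipschitz in $B_{a/\rho_k}$. The exterior of that ball contributes $O(\rho_k^{\sigma-1})$ to their $L^1_\sigma$ norms. Hence a subsequence converges locally uniformly and in $L^1_\sigma$.

Second, let $B_\rho(x)\subset B_8$, and let $\ell$ be affine and nonconstant. For a small constant $c$,
\begin{equation}\label{eq:crit}
\|u_{x,\rho}-\ell\|_*\le c|D\ell|\quad\Longrightarrow\quad x\in\mathcal D.
\end{equation}
Indeed, Theorem \ref{thm:Lip} gives $[u_{x,\rho}-\ell]_{B_{1/2}}\le|D\ell|/2$. So no function touching $u_{x,\rho}$ in $B_{1/2}$ has zero gradient at the contact point, and $(F1)$ applies.

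It follows that $\mathcal D$ contains every point at which $u$ has a nonzero differential. By Rademacher's theorem, $Du=0$ almost everywhere in $\mathcal Z$. It remains to prove that, for $x_0\in\mathcal Z\cap\overline{\mathcal D}$,
\[
m:=\limsup_{\mathcal D\ni x\to x_0}|Du(x)|=0.
\]
Suppose that $m>0$. Choose $x_k\in\mathcal D$ with $x_k\to x_0$ and $Du(x_k)\to me$, where $|e|=1$. Let $z_k$ be a point of $\mathcal Z$ nearest to $x_k$, and $\rho_k=|x_k-z_k|\to0$. Along a subsequence, $u_{x_k,\rho_k}\to U$, and $U$ is $m$-Lipschitz in $\R^d$. By $(F1)$, $\cL U=0$ in $B_1$ and $DU(0)=me$.

The bounded function $v=\partial_eU$ satisfies $v\le m$ almost everywhere, $v(0)=m$, and $\cL v=0$ in $B_1$. Therefore $\int(v(z)-m)K(z)\,dz=0$. Thus $v=m$ almost everywhere, and $U=me\cdot x$. Consequently $\|u_{z_k,\rho_k}-me\cdot x\|_*\to0$. By \eqref{eq:crit}, $z_k\in\mathcal D$ for large $k$, a contradiction.
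\end{proof}

Below, $G_\veps(\tau)=\operatorname{sign}(\tau)(|\tau|-\veps)_+$. We fix smooth cutoffs $\chi_0,\chi_1,\chi_2$ with values in $[0,1]$. They equal $1$ on $B_6,B_4,B_3$ and have compact support in $B_7,B_5,B_4$, respectively.

\begin{lemma}[Energy estimate]\label{lem:energy}
We have $\|\chi_2u\|_{H^{1+\sigma/2}(\R^d)}\le C$.
\end{lemma}

\begin{proof}
Let $v=\partial_i(\chi_0u)$, which is continuous and bounded by $C$. The function $\cL((1-\chi_0)u)$ is smooth in $B_5$, with gradient bounded by $C$. Hence $|\cL v|\le C$ in $\mathcal D\cap B_5$. Write $G=G_\veps(v)$. By Lemma \ref{lem:C1}, $\chi_1^2G$ is Lipschitz and has compact support in $\mathcal D\cap B_5$, where $v$ is smooth. Therefore
\[
\cE_{\sigma/2}(v,\chi_1^2G)=-\int\chi_1^2G\,\cL v\le C.
\]
We have $|v-G|\le\veps$ everywhere, and $v-G=\veps\operatorname{sign}G$ where $G\ne0$. This gives $\cE_{\sigma/2}(v-G,\chi_1^2G)\ge0$. Furthermore,
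\[
\cE_{\sigma/2}(G,\chi_1^2G)=\cE_{\sigma/2}(\chi_1G,\chi_1G)-\frac12\iint G(x)G(y)\big(\chi_1(x)-\chi_1(y)\big)^2K(x-y)\,dx\,dy.
\]
Thus $\cE_{\sigma/2}(\chi_1G,\chi_1G)\le C$. Letting $\veps\to0$, Fatou's lemma gives $\|\chi_1\partial_iu\|_{H^{\sigma/2}}\le C$. The lemma follows from $\partial_i(\chi_2u)=\chi_2\chi_1\partial_iu+u\,\partial_i\chi_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
Let $s=1-\sigma/2$, $\tilde u=\chi_2u$ and $\mu=\cL\tilde u$. By Lemma \ref{lem:energy}, $\|\mu\|_{H^s(\R^d)}\le C$. In $B_2$, the difference $\cL u-\mu=\cL((1-\chi_2)u)$ is a function bounded by a constant $C_0$. In particular,
\begin{equation}\label{eq:muD}
|\mu|\le C_0\quad\text{in }\mathcal D\cap B_2.
\end{equation}

\noindent\emph{Step 1. The dual equation.} We claim that
\begin{equation}\label{eq:dual}
\cE_s(\mu,\psi)=0
\end{equation}
for every $\psi\in H^s(\R^d)$ with compact support in $B_2$ which vanishes almost everywhere in $\mathcal D$. Since $2s+\sigma=2$, Plancherel's identity gives
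\[
\cE_s(\mu,\psi)=-\sum_{i=1}^d\langle\partial_i\tilde u,\partial_i\psi\rangle,
\]
with the duality between $H^{\sigma/2}$ and $H^{-\sigma/2}$. By dominated convergence in the Gagliardo norm, $G_\veps(\partial_i\tilde u)\to\partial_i\tilde u$ in $H^{\sigma/2}$. The support of $G_\veps(\partial_i\tilde u)$ lies in the compact set $\{|\partial_i\tilde u|\ge\veps\}$. The support of $\psi$ lies in $\mathcal Z\cap B_2$, because $\mathcal D$ is open. These sets are disjoint by Lemma \ref{lem:C1}. Hence $\langle G_\veps(\partial_i\tilde u),\partial_i\psi\rangle=0$, and \eqref{eq:dual} follows.\smallskip

\noindent\emph{Step 2. A Kato inequality.} Let $\theta=(\mu-C_0)_+\in H^s(\R^d)$ and $T=\min(\theta/\veps,1)$. Take $0\le\xi\in C_c^\infty(B_2)$. By \eqref{eq:muD}, we may use $\psi=\xi T$ in \eqref{eq:dual}. Abbreviate $\delta v=v(x)-v(y)$.

If $\theta(x)$ and $\theta(y)$ are both positive, then $\delta\mu=\delta\theta$ and $\delta\theta\,\delta T\ge0$, so that
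\[
\delta\mu\,\delta(\xi T)\ge\tfrac12\big(T(x)+T(y)\big)\,\delta\theta\,\delta\xi.
\]
If $\theta(x)>0=\theta(y)$, then
\[
\delta\mu\,\delta(\xi T)\ge\theta(x)\xi(x)T(x)\ge T(x)\,\delta\theta\,\delta\xi.
\]
The case $\theta(y)>0=\theta(x)$ is symmetric, and both products vanish in the remaining case. The factors in front of $\delta\theta\,\delta\xi$ lie in $[0,1]$ and tend to $1$ as $\veps\to0$. By dominated convergence, $\cE_s(\theta,\xi)\le0$.\smallskip

\noindent\emph{Step 3. Conclusion.} By $(F2)$, $\mu\le C_0+C\|\mu\|_{L^2}\le C$ in $B_1$. The same argument applies to $-u$.
\end{proof}

\begin{corollary}\label{cor:Liouville}
If $u\in\cS_0(\R^d)$ and $|u(x)|\le C(1+|x|)^\beta$ for some $\beta\in[0,\sigma)$, then $u$ is affine.
\end{corollary}

\begin{proof}
Proposition \ref{prop:cut}, applied to $u(R\,\cdot)$, gives $|\cL u|\le CR^{\beta-\sigma}$ in $B_R$ for all $R\ge1$. Hence $\cL u=0$ in $\R^d$. Then $(F1)$ gives $|D^2u|\le CR^{\beta-2}$ in $B_{R/2}$, and we let $R\to\infty$.
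\end{proof}

\subsection{The optimal estimate}

\begin{theorem}\label{thm:stat}
Assume $(K2)$ and let $\gamma>0$. If $u\in\cS_M(B_1)$ is bounded in $B_1$, then $u\in C^{1,\alpha}(\overline B_{1/2})$ with $\alpha=(\sigma-1)/(1+\gamma)$, and
\[
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\big(\|u\|_*+M^{\frac1{1+\gamma}}\big).
\]
In particular, every viscosity solution of \eqref{eq:stat} with bounded $f$ is in $C^{1,\alpha}_{\rm loc}(B_1)$.
\end{theorem}

\begin{proof}
\emph{Step 1. Reduction.} Assume $\|u\|_*\le1$ and $M\le1$. By Theorem \ref{thm:Lip}, functions touching $u$ in $B_{5/8}$ have gradient bounded by $C$ at the contact point. Multiplying $u$ by a cutoff supported in $B_1$ and equal to $1$ in $B_{3/4}$ changes $\cL u$ by at most $C$ in $B_{5/8}$. After dividing by a constant, we may therefore assume that
\begin{equation}\label{eq:class}
u\in\cS_1(B_{5/8})\cap C(\R^d),\qquad|u|\le1\ \text{ in }\R^d.
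\end{equation}
Let $E(u;x,r)=\min_\ell\|u-\ell\|_{L^\infty(B_r(x))}$, the minimum being over affine functions. By Campanato's characterization, it suffices to show that $E(u;x,r)\le Cr^{1+\alpha}$ for all $x\in\overline B_{1/2}$ and $r>0$.\smallskip

\noindent\emph{Step 2. Blow-up.} If this fails, there are $u_k$ satisfying \eqref{eq:class} and $\rho_k>0$ such that
\[
k\le S_k:=\sup_{x\in\overline B_{1/2}}\ \sup_{r\ge\rho_k}r^{-1-\alpha}E(u_k;x,r)<\infty.
\]
Choose $x_k$ and $r_k\ge\rho_k$ with $\theta_k:=r_k^{-1-\alpha}E(u_k;x_k,r_k)\ge S_k/2$. Since $E\le1$, we have $r_k\to0$. Let $\ell_k$ be optimal in $B_{r_k}(x_k)$, and set
\[
w_k(x)=\frac{(u_k-\ell_k)(x_k+r_kx)}{\theta_kr_k^{1+\alpha}},\qquad p_k=\frac{D\ell_k}{\theta_kr_k^\alpha}.
\]
Then $E(w_k;0,1)=\|w_k\|_{L^\infty(B_1)}=1$, and $E(w_k;0,R)\le2R^{1+\alpha}$ for $R\ge1$. Optimal affine functions for $w_k$ in $B_{2^j}$ and $B_{2^{j+1}}$ differ by at most $C2^{j(1+\alpha)}$ in $B_{2^j}$. Summing over $j$ and using $\alpha>0$, we get
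\[
|w_k(x)|\le C(1+|x|)^{1+\alpha}.
\]
By \eqref{eq:scal}, $w_k+p_k\cdot x\in\cS_{M_k}(B_{1/(8r_k)})$ with $M_k=\theta_k^{-1-\gamma}\to0$. Recall that $1+\alpha<\sigma$. By Theorem \ref{thm:Lip}, the $w_k$ are locally uniformly Lipschitz, whatever the size of $p_k$. A subsequence converges locally uniformly and in $L^1_\sigma$ to a function $w$ with the same growth, and $E(w;0,1)=1$.\smallskip

\noindent\emph{Step 3. The limit.} We may assume that either $p_k\to p$ or $|p_k|\to\infty$. Let $w-\phi$ have a local maximum at $x_0$, which we may take to be strict. In the first case, assume also that $p+D\phi(x_0)\ne0$. Then $w_k-\phi$ has local maxima at points $y_k\to x_0$, and $|p_k+D\phi(y_k)|$ is bounded away from zero. For small fixed $\rho$,
\[
\cL_\rho[\phi,w_k](y_k)\ge\cL w_k(y_k)\ge-M_k|p_k+D\phi(y_k)|^{-\gamma}\to0.
\]
Letting $k\to\infty$ and then $\rho\to0$, we obtain $\cL w(x_0)\ge0$. Minima are treated in the same way.

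Thus $w+p\cdot x\in\cS_0(\R^d)$ in the first case, and $w\in\cS_0(\R^d)$ in the second. By Corollary \ref{cor:Liouville}, $w$ is affine. This contradicts $E(w;0,1)=1$.
\end{proof}

\section{The evolution problem}\label{sec:evol}

\subsection{Orders larger than one}

\begin{theorem}\label{thm:sub}
Assume $(K2)$. The solution of \eqref{eq:evol} is $C^{1,\alpha}$ in space for every $t>0$, and
\[
|Du(x,t)-Du(y,t)|\le C\,(H/t)^{\frac1{1+\gamma}}|x-y|^\alpha\qquad\text{for all }x,y\in\R^d.
\]
\end{theorem}

\begin{proof}
By $(P2)$, \eqref{eq:scal} and Theorem \ref{thm:stat}, the $C^\alpha$ seminorm of $Du(\cdot,t)$ in $B_{R/2}$ is at most $C\big(R^{-1-\alpha}\|u_0\|_\infty+M(t)^{1/(1+\gamma)}\big)$. Let $R\to\infty$.
\end{proof}

\subsection{The critical order}
For $\sigma=1$, the bound on $u_t$ does not improve under rescaling, so we cannot argue at a fixed time.

\begin{theorem}\label{thm:crit}
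Let $\sigma=1$ and $\gamma>0$, and assume $(K1)$. The solution of \eqref{eq:evol} is differentiable in space for every $t>0$. For each $t_0>0$, $Du$ is bounded and uniformly continuous in $\R^d\times[t_0,\infty)$, with a modulus depending only on $d,\gamma,C_K,H$ and $t_0$.
\end{theorem}

The proof iterates the following alternative.

\begin{prop}\label{prop:alt}
Let $\sigma=1$, $\Lambda\ge1$ and $\eta\in(0,1)$. There is $\delta=\delta(d,\gamma,C_K,\Lambda,\eta)\in(0,1/2)$ with the following property. Let $u$ be a solution in $\R^d\times(-1/\delta,\infty)$ which is $\Lambda$-Lipschitz in $x$ and in $t$, with $[u]_{Q_{1/\delta}}\ge4\eta$. Then
\[
\text{either}\quad[u]_{Q_\delta}\le[u]_{Q_{1/\delta}}-\delta,\qquad\text{or}\quad[u-p\cdot x]_{Q_\delta}\le\eta\ \text{ for some }p\in\R^d.
\]
\end{prop}

\begin{proof}
Suppose that both alternatives fail for $\delta=1/k$ and solutions $u_k$, with kernels $K_k$ and operators $\cL_k$. We may assume that $u_k(0,0)=0$, that $u_k\to U$ locally uniformly in $\R^{d+1}$, and that
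\[
m_k:=[u_k]_{Q_k}\to m\in[4\eta,\Lambda].
\]
Then $U$ is $m$-Lipschitz in $x$ and $\Lambda$-Lipschitz in $t$. No equation for $U$ will be needed.\smallskip

\noindent\emph{Step 1. The limit is not flat.} Suppose that $U(x,t)=p(t)\cdot x+c(t)$ with $|p(t)|=m$ for all $t<0$. The Lipschitz bound in time holds for all $x\in\R^d$, so $p(t)$ is a constant $p$. Let $\veps$ be given by Theorem \ref{thm:flat}, and $T=\veps/(2\Lambda)$. For large $k$,
\[
|u_k(x,t)-p\cdot x-U(0,\min(t,0))|\le\veps\quad\text{in }\overline B_2\times[-1,T].
\]
By Theorem \ref{thm:flat}, $u_k$ then satisfies the second alternative, contrary to our assumption.

Hence there is $\tau<0$ such that $DU(\cdot,\tau)$ is not a constant vector of length $m$. Since $|DU|\le m$, there is $0\le\vartheta\in C_c^\infty(\R^d)$ with $\int\vartheta=1$ and $|\int DU(x,\tau)\vartheta(x)\,dx|<m$. Note that $\int Du_k\,\vartheta=-\int u_k\,D\vartheta$ converges locally uniformly in $t$. We can therefore find $c_0>0$ and an interval $J=[\tau_0,\tau]$, with $\tau_0<\tau$, such that
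\begin{equation}\label{eq:deficit}
\int\frac{u_k(y+h,t)-u_k(y,t)}{|h|}\,\vartheta(y)\,dy\le\Big|\int Du_k(y,t)\,\vartheta(y)\,dy\Big|+C|h|\le m-c_0
\end{equation}
for all $t\in J$, all large $k$ and all small $h\neq0$. In the rest of the proof, constants may depend on $m,\Lambda,\vartheta$ and $J$, but not on $k$ or on the parameter $\kappa$ below.\smallskip

\noindent\emph{Step 2. The barrier.} Let $C_1=\gamma\Lambda(2/m)^{1+\gamma}$. Fix a smooth function $b$ which is positive in $B_1$ and vanishes outside. By $(K1)$,
\[
\cL_kb(x)\ge\frac12\int\frac{C_K^{-1}(\delta^2b(x,z))_+-C_K(\delta^2b(x,z))_-}{|z|^{d+1}}\,dz.
\]
The right-hand side is continuous in $x$, and it is positive on $\partial B_1$, where $Db=0$. Hence there are $c_1,C_2>0$ such that
\[
-\cL_kb+C_1|Db|\le C_2b-c_1\quad\text{in }B_1.
\]
Take a smooth $\chi\ge0$ supported in $J$, with $\chi\not\equiv0$. Let $q$ solve $q'=-(2m)^\gamma C_2q+\chi$ with $q(\tau_0)=0$. Then $q\ge0$, and $q>0$ on $[\tau,1]$. For small $\kappa>0$, set $g(x,t)=\kappa q(t)b(x)$. Whenever $m/2\le|p|\le2m$, we have
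\begin{equation}\label{eq:barrier}
\frac{g_t}{|p|^\gamma}-\cL_kg+C_1|Dg|\le-c_1\kappa q(t)+C\kappa\chi(t)\quad\text{in }B_1\times[\tau_0,1].
\end{equation}

\noindent\emph{Step 3. Doubling of variables.} Define
\[
\Phi(x,y,t)=u_k(x,t)-u_k(y,t)-|x-y|\big(m_k-g(x,t)\big)-|x-y|^2.
\]
We claim that $\Phi\le0$ on $\overline B_{k/2}\times\overline B_{k/2}\times[\tau_0,1]$, if $\kappa$ is fixed small and $k$ is large. Otherwise $\Phi$ has a positive maximum there, at some $(\bar x,\bar y,\bar t)$. Put $h=\bar x-\bar y$ and $r=|h|$. The definition of $m_k$ gives
\[
0<r<g(\bar x,\bar t)\le C\kappa.
\]
In particular $\bar x\in B_1$ and $\bar t>\tau_0$. In $(P3)$ we have
\[
p_2=(m_k-g+2r)\frac hr,\qquad p_1=p_2-rDg,\qquad\Theta_t=-rg_t.
\]
Both vectors have length in $[m/2,2m]$. Hence
\begin{equation}\label{eq:lower}
\cL_ku_k(\bar x,\bar t)-\cL_ku_k(\bar y,\bar t)\ge-r\Big(\frac{g_t}{|p_2|^\gamma}+C_1|Dg|\Big)(\bar x,\bar t).
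\end{equation}

\noindent\emph{Step 4. The nonlocal terms.} Let
\[
\omega(z)=\frac{\Phi(\bar x,\bar y,\bar t)-\Phi(\bar x+z,\bar y+z,\bar t)}r.
\]
Then $\omega\ge0$ in $B_{k/4}$ and $|\omega|\le C$ in $\R^d$. By the definition of $\Phi$, the left-hand side of \eqref{eq:lower} equals $-r\cL_kg(\bar x,\bar t)-r\int\omega K_k$. Together with \eqref{eq:barrier}, this gives
\begin{equation}\label{eq:key}
\int_{B_{k/4}}\omega K_k+c_1\kappa q(\bar t)\le C\kappa\chi(\bar t)+\frac Ck.
\end{equation}
If $\bar t>\tau$, then $\chi(\bar t)=0$ and $q(\bar t)\ge\min_{[\tau,1]}q>0$. So \eqref{eq:key} fails for large $k$.

Suppose now that $\bar t\in J$. Since the maximum is positive,
\[
\omega(z)\ge m_k-C\kappa-\frac{u_k(\bar y+z+h,\bar t)-u_k(\bar y+z,\bar t)}r.
\]
As $|\bar y|\le2$, we have $K_k(z)\ge c\,\vartheta(\bar y+z)$, and the latter function is supported in $B_{k/4}$. By \eqref{eq:deficit},
\[
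\int_{B_{k/4}}\omega K_k\ge c\int\omega(z)\vartheta(\bar y+z)\,dz\ge c\,(c_0+m_k-m-C\kappa).
\]
This contradicts \eqref{eq:key} for small $\kappa$ and large $k$. The claim is proved.\smallskip

\noindent\emph{Step 5. Conclusion.} From $\Phi\le0$ we obtain $[u_k]_{Q_{1/k}}\le m_k-g(0,0)+C/k$. The number $g(0,0)>0$ does not depend on $k$. Thus the first alternative holds for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By $(P2)$ and Theorem \ref{thm:Lip-ev}, $u$ is $\Lambda$-Lipschitz in $x$ and in $t$ for $t\ge t_0/2$, where $\Lambda\ge1$ depends only on the stated quantities. Fix $\eta\in(0,1)$ and take $\delta$ from Proposition \ref{prop:alt}. Given $(x_1,t_1)$ with $t_1\ge t_0$, let
\[
\rho_j=\delta^{2j}t_0/2,\qquad Q^j=(x_1,t_1)+Q_{\rho_j}.
\]
We apply Proposition \ref{prop:alt} to $(\delta\rho_j)^{-1}u(x_1+\delta\rho_jx,t_1+\delta\rho_jt)$. For each $j$, either $[u]_{Q^{j+1}}\le[u]_{Q^j}-\delta$, or
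\begin{equation}\label{eq:osc}
[u-p\cdot x]_{Q^{j+1}}\le4\eta\quad\text{for some }p\in\R^d.
\end{equation}
Here $p=0$ covers the case $[u]_{Q^j}<4\eta$. Since $[u]_{Q^0}\le\Lambda$, \eqref{eq:osc} holds for some $j\le\Lambda/\delta$.

The vectors $p$ obtained for $\eta$ and $\eta'$ differ by at most $4(\eta+\eta')$. They therefore converge as $\eta\to0$, and $u(\cdot,t_1)$ is differentiable at $x_1$. Finally, \eqref{eq:osc} shows that $Du$ oscillates by at most $8\eta$ in a cylinder around $(x_1,t_1)$ whose size is bounded below independently of the point.
\end{proof}

\subsection{Optimality}
Singularities form even from smooth data, because an extremum can move only if the solution is singular there.

\begin{theorem}\label{thm:sharp}
Let $u_0$ be continuous, $\mathbb Z^d$-periodic and nonconstant, and let $u$ solve \eqref{eq:evol}. For all $t$ in a set of positive measure, the following holds.
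\begin{enumerate}
\item If $\sigma\in[1,2)$, then $u(\cdot,t)\notin C^{1,\beta}$ for every $\beta\in(\alpha,1)$.
\item If $\sigma\in(0,1)$, then $u(\cdot,t)$ has a point of non-differentiability.
\end{enumerate}
\end{theorem}

\begin{proof}
By uniqueness $u$ is periodic, and Theorem \ref{thm:Lip-ev} gives $\operatorname{osc}u(\cdot,t)\to0$ as $t\to\infty$. Replacing $u$ by $-u$ if necessary, we may assume that $m(t)=\max u(\cdot,t)$ is not constant. It is continuous, locally Lipschitz for $t>0$, and at most $m(0)$. Hence $m'<0$ on a set of positive measure. Fix $t_0$ with $m'(t_0)=-3\delta<0$, and assume that $u(0,t_0)=m(t_0)$.

Suppose that the conclusion fails at $t_0$. Put $\rho(x)=(\veps^2+|x|^2)^{1/2}$. Then $m(t_0)-u(\cdot,t_0)\le\Psi$ for every $\veps>0$, where
\[
\Psi=C_0\rho^{1+\beta}\quad\text{in case (1)},\qquad\Psi=\eta\rho+C_\eta|x|^2\quad\text{in case (2)}.
\]
In case (2), $\eta>0$ is arbitrary. Given a large $N$, choose $\tau\in(0,1/N)$ with $m(t_0+\tau)\le m(t_0)-2\delta\tau$. Then choose $\veps$ with $2\Psi(0)<\delta\tau$. The function
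\[
F(x,t)=u(x,t)-m(t_0)+\big(1+N(t-t_0)\big)\Psi(x)+\delta(t-t_0)
\]
is nonnegative at $t=t_0$ and negative at $(0,t_0+\tau)$. So it attains its minimum over $\R^d\times[t_0,t_0+\tau]$ at some $(\bar x,\bar t)$ with $\bar t>t_0$.

From $F(\bar x,\bar t)\le F(\bar x,t_0)$ and $(P2)$ we get $N\Psi(\bar x)\le M(t_0)$. Thus $\bar\rho:=\rho(\bar x)\to0$ as $N\to\infty$. Lemma \ref{lem:double}, applied to the subsolution $0$ and the supersolution $u$, gives
\begin{equation}\label{eq:move}
\delta\le|2D\Psi(\bar x)|^\gamma\,\big(\cL u(\bar x,\bar t)\big)_-.
\end{equation}

In case (1), $|D\Psi(\bar x)|\le C\bar\rho^\beta$. Since $\delta^2u\ge-2\delta^2\Psi$ at $(\bar x,\bar t)$ and $u$ is bounded,
\[
\delta^2u\ge-C\min\big(\bar\rho^{\beta-1}|z|^2,\ |z|^{1+\beta},\ 1\big).
\]
The right-hand side of \eqref{eq:move} is then at most $C\bar\rho^{\beta\gamma}(1+\bar\rho^{1+\beta-\sigma})|\log\bar\rho|$. This tends to zero because $\beta>\alpha\ge0$, a contradiction.

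In case (2), $|\cL u|\le C$ for $t\ge t_0$, since $u$ is bounded and Lipschitz and $\sigma<1$. Letting $N\to\infty$ in \eqref{eq:move} gives $\delta\le C\eta^\gamma$, which is false for small $\eta$.
\end{proof}

\section{Appendix}

We prove $(P1)$--$(P3)$. The arguments are standard \cite{BI08,IMR08}, and are included because of the factor $|Du|^\gamma$.

\begin{lemma}\label{lem:double}
Let $u$ be a subsolution and $v$ a supersolution. Suppose that $u(x,t)-v(y,t)-\Theta(x,y,t)$ has a local maximum relative to $\{t\le\bar t\}$ at $(\bar x,\bar y,\bar t)$, with $\Theta$ of class $C^2$ nearby. Let $p_1=D_x\Theta$ and $p_2=-D_y\Theta$ at this point. Then there are $a_1,a_2\in\R$ such that $a_1-a_2\ge\Theta_t$ and
\[
a_1\le|p_1|^\gamma l_1,\qquad a_2\ge|p_2|^\gamma l_2
\]
for all real numbers $l_1\ge\cL u(\bar x,\bar t)$ and $l_2\le\cL v(\bar y,\bar t)$. If $u$ is $\Lambda$-Lipschitz in time near $\bar t$, then $|a_1|\le\Lambda$.
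\end{lemma}

\begin{proof}
Adding quartic terms to $\Theta$, we may assume that the maximum is strict. On a fixed small neighbourhood, and for $t<\bar t$, we maximize
\[
u(x,t)-v(y,t')-\Theta(x,y,t)-\frac{(t-t')^2}\veps-\frac{\veps'}{\bar t-t}.
\]
As $\veps\to0$ and then $\veps'\to0$, the maximum points converge to $(\bar x,\bar y,\bar t,\bar t)$, and the values of $u$ and $v$ converge as well. The time derivatives $a_1',a_2'$ of the two test functions satisfy $a_1'-a_2'\ge\Theta_t$. In the Lipschitz case, also $|a_1'|\le\Lambda$.

For fixed small $\rho$, the viscosity inequalities bound $a_1'$ from above and $a_2'$ from below. So both converge along a subsequence. We pass to the limit in these inequalities by Fatou's lemma, and then let $\rho\to0$.
\end{proof}

Under the hypotheses of $(P3)$, the lemma gives $\cL u(\bar x,\bar t)\ge a_1|p_1|^{-\gamma}$ and $\cL u(\bar y,\bar t)\le a_2|p_2|^{-\gamma}$. Subtracting these inequalities proves $(P3)$.

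\begin{prop}\label{prop:comp}
Let $u$ be a subsolution and $v$ a supersolution, semicontinuous up to $t=0$. If $u(\cdot,0)\le u_0\le v(\cdot,0)$ with $u_0$ uniformly continuous, then $u\le v$.
\end{prop}

\begin{proof}
Otherwise, $u-v-\delta t$ is positive somewhere in $\R^d\times[0,T]$ for some $\delta,T>0$. With $\psi_0=(1+|x|^2)^{\sigma/4}$, let $(\bar x,\bar y,\bar t)$ maximize
\[
u(x,t)-v(y,t)-|x-y|^2/\veps-\zeta\psi_0(x)-\delta t
\]
over $\R^{2d}\times[0,T]$. For $\veps$ and $\zeta$ small, the uniform continuity of $u_0$ gives $\bar t>0$. By maximality,
\[
\cL u(\bar x,\bar t)\le\cL v(\bar y,\bar t)+C\zeta,\qquad\cL u(\bar x,\bar t)\le C_\veps,\qquad\cL v(\bar y,\bar t)\ge-C_\veps,\qquad|p_2|\le C_\veps,
\]
with $C_\veps$ independent of $\zeta$. Let $l=\min(\cL v(\bar y,\bar t),C_\veps)$. Lemma \ref{lem:double} gives
\[
\delta\le|p_2+\zeta D\psi_0(\bar x)|^\gamma(l+C\zeta)-|p_2|^\gamma l.
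\]
The right-hand side tends to zero with $\zeta$, a contradiction.
\end{proof}

If $u_0$ has bounded derivatives up to order two, then $u_0\pm Ct$ are barriers, and Perron's method gives a solution. General data are reached by uniform approximation. Comparison with constants and with translates of $u$ completes the proof of $(P1)$.

For $(P2)$ we follow \cite{BC81}. We may assume $0\le u\le H$. Since $\lambda u(x,\lambda^\gamma t)$ is a solution for every $\lambda>0$, comparison gives
\[
|\lambda u(x,\lambda^\gamma t)-u(x,t)|\le|\lambda-1|H.
\]
Hence $|u(x,\lambda^\gamma t)-u(x,t)|\le2|\lambda-1|H$, and so $|u_t|\le M(t)$.

Finally, let $u(\cdot,t_0)-\phi$ have a strict local maximum at $x_0$. Then $u-\phi-(t-t_0)^2/\veps$ has local maxima at points $(x_\veps,t_\veps)\to(x_0,t_0)$. At these points,
\[
-M(t_\veps)\le2(t_\veps-t_0)/\veps\le|D\phi(x_\veps)|^\gamma\cL_\rho[\phi,u](x_\veps,t_\veps).
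\]
We let $\veps\to0$ and then $\rho\to0$, and argue in the same way at minima. This shows that $u(\cdot,t_0)\in\cS_{M(t_0)}(\R^d)$.

\end{document}
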